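\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ent}{\mathbf{Ent}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\La}{\Lambda}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{\sl Sharp modified logarithmic Sobolev inequalities\\
for log-concave measures on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be a centered log-concave probability measure on $\R$, with log-Laplace
transform $\La$. We prove that
$\Ent_\mu(e^f)\le\frac1{a-1}\int\La(af')e^fd\mu$ for every $a>1$.
The constant is optimal for each $a$, and no constant works for $a\le1$.
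No symmetry or growth condition is assumed, and the inequality passes unchanged to
products and their linear images. For the measures $\exp(-|x|^\alpha)$, $\alpha>1$,
we also find exactly which constants can stand in front of the energy in the
inequality of Gentil, Guillin and Miclo.
\end{abstract}

\section{Introduction}

Let $H:\R\to[0,\infty]$ be convex. We say that a probability measure $\mu$ on $\R$
satisfies the modified logarithmic Sobolev inequality of function $H$ when
\begin{equation}\label{eq-mlsi}
\Ent_\mu(e^f)\le\int H(f')\,e^f d\mu
\end{equation}
for all locally Lipschitz $f$ with $\int e^fd\mu<\infty$. Here
$\Ent_\mu(h)=\int h\log h\,d\mu-\int h\,d\mu\,\log\int h\,d\mu$.
A quadratic $H$ gives the inequality of Gross, which forces Gaussian tails.

The basic examples for other functions $H$ are the measures
$\mu_\alpha(dx)=Z_\alpha^{-1}e^{-|x|^\alpha}dx$. Bobkov and Ledoux treated $\alpha=1$
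in \cite{BL97} and $\alpha\ge2$ in \cite{BL00}. The remaining range is the main theorem
of Gentil, Guillin and Miclo \cite[Theorem~3.1]{GGM05}: if $1<\alpha\le2$ and
$1/\alpha+1/\beta=1$, then for some $A,B$ and all smooth $f\ge0$ with
$\int f^2d\mu_\alpha=1$,
\begin{equation}\label{eq-ggm}
\Ent_{\mu_\alpha}(f^2)\le A\,\Var_{\mu_\alpha}(f)
+B\int_{f\ge2}\Big|\frac{f'}{f}\Big|^\beta f^2d\mu_\alpha .
\end{equation}
It follows that $\mu_\alpha$ satisfies \eqref{eq-mlsi} with $H(\theta)$ a multiple of
$\max(\theta^2,|\theta|^\beta)$.

This result has been extended several times. The same authors \cite{GGM07} covered even
convex potentials $V$ with $(1+\varepsilon)V\le xV'\le(2-\varepsilon)V$ at infinity.
Barthe and Roberto \cite{BR} gave Hardy-type criteria which need no convexity, and other
approaches are due to Barthe and Kolesnikov \cite{BK} and to Gentil \cite{Ge}.
On the side of transportation inequalities, Gozlan \cite{Go} dealt with log-concave
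measures on the line. Lata{\l}a and Wojtaszczyk \cite{LW} had the idea of taking as cost
the Legendre transform $\La^*$ of
\[
\La(\theta)=\log\int e^{\theta x}d\mu(x).
\]
They proved that products of even log-concave measures satisfy the infimum convolution
inequality with cost $\La^*(\cdot/C)$, for a numerical $C$, and they conjectured that all
even log-concave measures do. Between the exponential and the Gaussian regimes, these
works determine the function $H$, or the cost, up to constants.

Our purpose is to find the constants. In Section~\ref{sec-main} we show that
\emph{every} centered log-concave measure on $\R$ satisfies
\begin{equation}\label{eq-main}
\Ent_\mu(e^f)\le\frac1{a-1}\int\La(af')\,e^fd\mu,\qquad a>1,
\end{equation}
and that $1/(a-1)$ cannot be lowered, whatever the value of $a$. For instance,
\eqref{eq-mlsi} always holds with $H(\theta)=\La(2\theta)$. For $\mu_\alpha$ with
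$\alpha>1$, the function $\La$ is of order $\theta^2$ near $0$ and of order
$|\theta|^\beta$ at infinity, so we recover the inequality \eqref{eq-mlsi} of
\cite{GGM05}. The proof does not use Hardy's inequality. It consists of one integration
by parts and one pointwise bound on $\La^*$, which is the same for all $a$.

Section~\ref{sec-model} establishes this pointwise bound for truncated exponential
measures, to which the general case reduces.

In Section~\ref{sec-alpha} we come back to \eqref{eq-ggm} itself. By a short separate
argument we show that for $1<\alpha\le2$ it holds with a finite $A$ if and only if
$B\ge(2/\alpha)^\beta$, and for $\alpha>2$ if and only if $B>(2/\alpha)^\beta$.
For $1<\alpha<2$ this gives dimension-free concentration for $\mu_\alpha^{\otimes n}$
at the exact rate $\exp(-(1+o(1))r^\alpha)$.

\section{The inequality for log-concave measures}\label{sec-main}

\subsection{Statement and first consequences}

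Throughout this section $\mu$ is a probability measure on $\R$ with mean $0$ and a
log-concave density $\rho$. Then $\La$ takes its values in $[0,\infty]$, and
$\La^*(b)=\sup_\theta\{\theta b-\La(\theta)\}$ is lower semicontinuous and
non-decreasing on $[0,\infty)$.

\begin{thm}\label{thm-main}
\begin{enumerate}
\item Inequality \eqref{eq-main} holds for every $a>1$ and every locally Lipschitz $f$
with $\int e^fd\mu<\infty$.
\item Let $a,C>0$. If every even log-concave probability measure on $\R$ satisfies
\eqref{eq-mlsi} with $H=C\La(a\,\cdot)$, then $a>1$ and $C\ge1/(a-1)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor-prod}
Let $Z_1,\dots,Z_N$ be independent centered log-concave random variables, let $M$ be an
$n\times N$ matrix, and let $\nu$ be the law of $MZ$. Put
$\La_\nu(\theta)=\log\int e^{\theta\cdot x}d\nu(x)$. Then for all $a>1$ and all
$C^1$ functions $f$ on $\R^n$ with $\int e^fd\nu<\infty$,
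\[
\Ent_\nu(e^f)\le\frac1{a-1}\int\La_\nu(a\nabla f)\,e^fd\nu .
\]
\end{cor}

\begin{proof}
Apply the subadditivity of entropy \cite[Chapter~5]{Le} to $z\mapsto e^{f(Mz)}$, and
use Theorem~\ref{thm-main} in each variable. If $\La_i$ is the log-Laplace transform of
$Z_i$, then $\sum_i\La_i((M^T\theta)_i)=\La_\nu(\theta)$, which gives the claim.
\end{proof}

\begin{rem}
Linear functions show that any $H$ in \eqref{eq-mlsi} satisfies
$H(\theta)\ge\theta\La'(\theta)-\La(\theta)$ in the interior of $\{\La<\infty\}$.
For $1\le\alpha\le2$ the measure $\mu_\alpha$ is a mixture of centered Gaussian
measures. Hence $s\mapsto\La(\sqrt s)$ is convex and $\theta\La'\ge2\La$.
For these measures every admissible $H$ is thus at least $\La$ on that interior, while
$\La(2\,\cdot)$ is admissible.
\end{rem}

\begin{rem}
Taking $a=2$ and $f=\varepsilon g$, with $\varepsilon\to0$, gives the Poincar\'e
inequality with constant $4\int x^2d\mu$. This is the exact constant for the one-sided
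exponential measure. It also indicates the limits of Corollary~\ref{cor-prod}.
By examples of Bizeul reported in \cite{Mi}, the Poincar\'e constant of an isotropic
log-concave measure in high dimension can exceed $4$, so the corollary does not extend
with the same constants to all log-concave measures on $\R^n$. Whether it extends with
larger universal constants is a question akin to the conjecture of \cite{LW}, and we do
not answer it.
\end{rem}

\subsection{A pointwise bound and the proof of the theorem}

Let $F$ be the distribution function of $\mu$. It is a $C^1$ diffeomorphism from the
interior of the support onto $(0,1)$. The profile $I=\rho\circ F^{-1}$ is positive and
concave on $(0,1)$, since $I'=(\log\rho)'\circ F^{-1}$; see \cite{Bo}. We set
\[
\varphi(\kappa)=\log\kappa-1+\frac1\kappa,\qquad\kappa\ge1 .
\]
Log-concavity enters the proof only through the next statement.

\begin{prop}\label{prop-key}
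For all $0<v\le u<1$,
\[
\La^*\Big(\frac{1-u}{I(u)}\log\frac{1-v}{1-u}\Big)
\le\varphi\Big(\frac{u(1-v)}{v(1-u)}\Big).
\]
\end{prop}

We first explain how the theorem follows. As in Cordero-Erausquin's transport proof of
the Gaussian inequality \cite{CE}, we integrate by parts against a vector field and use
$y\ge1+\log y$. Our field is not the displacement of the monotone transport, but a
nonlinear function of the two distribution functions.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
1. Replacing $f$ by $\max(-n,\min(f,n))$ does not increase the right-hand side of
\eqref{eq-main}, because $\La\ge0=\La(0)$. By Fatou's lemma we may therefore assume that
$f$ is bounded. We also assume that $\int e^fd\mu=1$. For $u\in(0,1)$ put
\[
h(u)=e^{f(F^{-1}(u))},\qquad U(u)=\int_0^uh .
\]
The function $h$ is locally Lipschitz and lies between two positive constants, and
$U(0)=0$, $U(1)=1$. The inequality to be proved reads
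\begin{equation}\label{eq-quant}
(a-1)\int h\log h\,du\le\int\La\Big(\frac{aIh'}h\Big)h\,du,
\end{equation}
the integrals being over $(0,1)$. On $\{U(u)=u\}$ we have $h=1$ almost everywhere.
It is thus enough to prove \eqref{eq-quant} on each connected component $(u_0,u_1)$ of
$\{U(u)\ne u\}$. The reflection $x\mapsto-x$ of both $\mu$ and $f$ changes $U(u)$ into
$1-U(1-u)$, so we may suppose that $U(u)<u$ on $(u_0,u_1)$.

On this interval define
\[
v=u^{1/a}U^{1-1/a},\qquad z=\log\frac{1-v}{1-u},\qquad
W=(1-u)z,\qquad\kappa=\frac uv\,e^z .
\]
We have $U<v<u$ and $0\le W\le u-v\le u-U$. Hence $W$ tends to $0$ at $u_0$ and at $u_1$.
Moreover
\[
W'=1-z-e^{-z}v',\qquad av'=\frac vu+(a-1)\frac{vh}U .
\]
Using $y\ge1+\log y$ and $(a-1)\log(v/U)=\log(u/v)$, we get
\begin{align*}
-aW'&=az-a+\frac1\kappa+(a-1)\,e^{-z}\frac{vh}U\\
&\ge az-a+\frac1\kappa+(a-1)(1-z+\log h)+\log\frac uv
\;=\;\varphi(\kappa)+(a-1)\log h .
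\end{align*}
Proposition~\ref{prop-key} says that $\La^*(W/I)\le\varphi(\kappa)$. Young's inequality
then gives, almost everywhere,
\[
\La\Big(\frac{aIh'}h\Big)h\;\ge\;aWh'-\varphi(\kappa)h\;\ge\;a(Wh)'+(a-1)h\log h .
\]
Integrate over compact intervals increasing to $(u_0,u_1)$. Since $Wh$ vanishes at both
ends, we obtain \eqref{eq-quant}.

2. Let $\La_L$ be the log-Laplace transform of the probability density proportional to
$e^{-|x|}\mathbf 1_{|x|\le L}$. As $L\to\infty$ we have
$\La_L(\theta)/L\to(|\theta|-1)_+$. By convexity, $\La_L'(\theta)/L\to1$ for $\theta>1$.
The assumed inequality, applied to $f(x)=\theta x$, is
$\theta\La_L'(\theta)-\La_L(\theta)\le C\La_L(a\theta)$. In the limit,
$1\le C(a\theta-1)_+$ for all $\theta>1$. We conclude by letting $\theta\downarrow1$.
\end{proof}

To prove Proposition~\ref{prop-key} we replace $I$ by a tangent line, a reduction also
used in \cite{Gw} for a comparison with the Gaussian profile. Affine profiles correspond
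to truncated exponential measures. For $\eta>0$ let
\[
\gamma=1-\eta^2,\qquad L=\frac{-2\log\eta}{\gamma}\quad(L=1\text{ if }\eta=1),\qquad
\nu_\eta(ds)=e^{-\gamma s}\mathbf 1_{[0,L]}(s)\,ds .
\]
This is a probability measure with profile $1-\gamma t$. We write $m$ for its mean and
$\La_\eta(\theta)=\log\int e^{\theta(s-m)}d\nu_\eta(s)$. The following estimate is
proved in Section~\ref{sec-model}.

\begin{prop}\label{prop-model}
For $\eta>0$ and $0<j\le1$, let
\[
b(j)=\int_j^1\frac{2t\,dt}{(\eta+t)^2},\qquad
\Phi(j)=\varphi(j^{-2})=j^2-1-2\log j .
\]
Then $\La_\eta^*(b(j))\le\Phi(j)$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop-key}]
Fix $\varepsilon>0$. By concavity there is an affine function $\ell(t)=p(1-t)+qt$ with
$p,q>0$, $\ell\ge I$ and $\ell(u)=I(u)+\varepsilon$. Let $G$ be the primitive of
$1/\ell$ with $\int_0^1G=0$. Since $(F^{-1})'=1/I$, the function $Q=F^{-1}-G$ is
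non-decreasing, and $\int_0^1Q=0$. The functions $e^{\theta G}$ and $\theta Q$ are
monotone in the same direction, so Chebyshev's integral inequality yields
\[
e^{\La(\theta)}=\int_0^1e^{\theta G+\theta Q}\ge\int_0^1e^{\theta G}(1+\theta Q)
\ge\int_0^1e^{\theta G}=e^{\La_\eta(\theta/p)},\qquad\eta=\sqrt{q/p}.
\]
Thus $\La^*(b)\le\La_\eta^*(pb)$ for every $b$.

Put $r=u/(1-u)$ and define $j\in(0,1]$ by $v/(1-v)=rj^2$. The Cauchy--Schwarz inequality
gives $(1+\eta^2r)(1+rt^2)\ge r(\eta+t)^2$. Therefore
\[
p\,\frac{1-u}{\ell(u)}\log\frac{1-v}{1-u}
=\frac1{1+\eta^2r}\log\frac{1+r}{1+rj^2}
=\int_j^1\frac{2rt\,dt}{(1+\eta^2r)(1+rt^2)}\le b(j).
\]
Proposition~\ref{prop-model} now gives the result with $I(u)+\varepsilon$ in place of
$I(u)$. We let $\varepsilon\to0$ and use the lower semicontinuity of $\La^*$.
\end{proof}

\section{The model case: truncated exponential measures}\label{sec-model}

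We prove Proposition~\ref{prop-model}, first for increasing and then for decreasing
densities. We shall use twice the following consequence of the variational formula for
entropy. If $b\ge0$, and $h\,d\nu_\eta$ is a probability measure with mean at least
$m+b$, then
\begin{equation}\label{eq-test}
\La_\eta^*(b)\le\Ent_{\nu_\eta}(h).
\end{equation}

\subsection{Increasing densities}

\begin{lem}\label{lem-incr}
Proposition~\ref{prop-model} holds when $\eta\ge1$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq-K}
K(c):=\int_0^1\frac{s\log(1/s)}{s+c(1-s)}\,ds\ge\frac1{(1+\sqrt c)^2},\qquad0<c\le1 .
\end{equation}
Since $\int_0^1s^{k-1}\log(1/s)\,ds=k^{-2}$, the Cauchy--Schwarz inequality gives, for
$\lambda>0$,
\[
\frac1{(1+\lambda)^4}\le K(c)\int_0^1s^{2\lambda-1}\big(c+(1-c)s\big)\log\frac1s\,ds
=K(c)\Big(\frac c{4\lambda^2}+\frac{1-c}{(2\lambda+1)^2}\Big).
\]
Write $c=r^4$ and take $\lambda=r/(2-r)$. Then
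\[
\frac1{K(c)}\le\frac{16+16r^2+16r^3-12r^4}{(4-r^2)^2}
=(1+r^2)^2-\frac{r^2(1-r)(8-8r+5r^2+5r^3-r^4-r^5)}{(4-r^2)^2}.
\]
The last fraction is non-negative for $0<r\le1$, which proves \eqref{eq-K}.

Now raise the distribution function of $\nu_\eta$ to the power $\kappa\ge1$. The
resulting measure has relative entropy
$\int_0^1\kappa t^{\kappa-1}\log(\kappa t^{\kappa-1})dt=\varphi(\kappa)$. Its mean is
$m+d(\kappa)$, where $d(\kappa)=\int_0^1\frac{t-t^\kappa}{1-\gamma t}\,dt$.
We differentiate, put $s=t^\kappa$, and use $s^{-1/\kappa}-1\le(s^{-1}-1)/\kappa$
together with \eqref{eq-K}:
\[
\kappa^2d'(\kappa)=\int_0^1\frac{\log(1/s)\,ds}{\eta^2+s^{-1/\kappa}-1}
\ge\frac1{\eta^2}K\Big(\frac1{\kappa\eta^2}\Big)
\ge\frac1{(\eta+\kappa^{-1/2})^2}
=\kappa^2\frac{d}{d\kappa}\,b(\kappa^{-1/2}).
\]
As $d(1)=b(1)=0$, we get $d(\kappa)\ge b(\kappa^{-1/2})$. It remains to apply
\eqref{eq-test} with $\kappa=j^{-2}$.
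\end{proof}

\subsection{Decreasing densities}

From now on $0<\eta<1$, and $x=\log(1/\eta)=\gamma L/2$. Let
$\cL(\xi)=\coth\xi-1/\xi$ be the Langevin function. The mean of the probability measure
proportional to $e^{\theta s}\nu_\eta(ds)$ is
\begin{equation}\label{eq-mean}
m+\La_\eta'(\theta)=\frac L2\Big(1+\cL\Big(\frac{(\theta-\gamma)L}2\Big)\Big).
\end{equation}
The argument depends on the distance $w=L-m-b(j)$ from the point $m+b(j)$ to the right
end of the support. With $y=j/\eta$ we have
\[
w=w_0+N(y),\qquad
N(y)=\int_0^y\frac{2s\,ds}{(1+s)^2}=2\log(1+y)-\frac{2y}{1+y},
\]
where $w_0=L-m-N(1/\eta)$. Thus $w$ increases with $j$, and equals $L-m>L/2$ at $j=1$.

\begin{lem}\label{lem-aux}
\begin{enumerate}
\item We have $w_0>0$. If $\eta\le1/10$, then $\gamma w_0>0.7$.
\item The function $1/\cL'$ is convex on $\R$, and $\cL$ is concave on $[0,\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
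1. We have $L-m=\int_0^1\frac{t\,dt}{1-\gamma t}=(L-1)/\gamma$. In this integral we
substitute $1-\gamma t=\big(\frac{1+\eta^2s}{1+s}\big)^2$, and then we subtract
$N(1/\eta)$. This gives
\[
w_0=\int_0^{1/\eta}\frac{2s}{(1+s)^2}\Big(\frac1{1+\eta^2s}+\frac1{1+s}-1\Big)ds
=\int_0^{1/\eta}\frac{2s}{(1+s)^3}\,\frac{1-\eta^2s^2}{1+\eta^2s}\,ds .
\]
So $w_0$ is positive and decreasing in $\eta$. At $\eta=1/10$ we have $\gamma=0.99$ and
$w_0=(L-1)/\gamma-2\log11+20/11=0.7109\ldots$

2. We have $1/\cL'(\xi)=\xi^2+1/g(\xi)$, where
\[
g(\xi)=\frac{\sinh^2\xi-\xi^2}{\xi^4}=\sum_{n\ge0}c_n\xi^{2n},\qquad
c_n=\frac{2^{2n+3}}{(2n+4)!}.
\]
Since $(1/g)''\ge-g''/g^2$, it suffices to check that $g''\le2g^2$. The coefficient of
$\xi^{2n}$ in $g''$ is $d_nc_n$, with $d_n=\frac{4(2n+1)(2n+2)}{(2n+5)(2n+6)}$. Thus
$d_0=\frac4{15}$, $d_1=\frac67$, $d_2=\frac43$, and $d_n<4$ for all $n$. The coefficient
in $2g^2$ is $\frac23c_0$ for $n=0$, and at least $4c_0c_n=\frac43c_n$ for $n=1,2$.
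For $n\ge3$ it is at least $4c_1c_{n-1}=\frac2{45}(2n+3)(2n+4)c_n\ge4c_n$.
Hence $1/\cL'$ is convex. Being even, it is non-decreasing on $[0,\infty)$, so $\cL$ is
concave there.
\end{proof}

\begin{lem}\label{lem-half}
Proposition~\ref{prop-model} holds when $\eta<1$ and $w\ge L/2$.
\end{lem}

\begin{proof}
Let $\tau=(1+\eta)^{-2}$, so that $\tau\gamma=\tanh(x/2)<1$. Let
$\psi(s)=s+(1-s)\log(1-s)$. We claim that
\begin{equation}\label{eq-D}
D(\theta):=\La_\eta(\theta)-\psi(\tau\theta)\ge0,\qquad0\le\theta\le\gamma .
\end{equation}
This implies the lemma. Indeed, since $w\ge L/2$, \eqref{eq-mean} shows that
$b(j)=\La_\eta'(\theta)$ for some $\theta\in[0,\gamma]$. Also
$b(j)\le\tau\log\kappa$ with $\kappa=j^{-2}$, because $t^2/(\eta+t)^2\le\tau$ on $[0,1]$.
Therefore
\[
\La_\eta^*(b(j))=\theta b(j)-\La_\eta(\theta)
\le\sup_{0\le s<1}\{s\log\kappa-\psi(s)\}=\varphi(\kappa).
\]

To prove \eqref{eq-D}, note that $D(0)=D'(0)=0$ and that $D''(\theta)$ has the sign of
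\[
\frac{1-\tau\theta}{\tau^2}-\frac1{\La_\eta''(\theta)} .
\]
By \eqref{eq-mean} and Lemma~\ref{lem-aux}, this is a concave function of $\theta$. It is
positive at $0$: since $x<2\sinh(x/2)$,
\[
\gamma^2\La_\eta''(0)=1-\frac{x^2}{\sinh^2x}>\tanh^2\frac x2=\gamma^2\tau^2 .
\]
Hence $D$ is convex on an initial part of $[0,\gamma]$ and concave on the rest. We only
have to check that $D(\gamma)\ge0$. Now
\[
D(\gamma)=x\cL(x)-\log\frac{\sinh x}x-\psi\Big(\tanh\frac x2\Big).
\]
This function of $x$ tends to $0$ as $x\to0$. Its derivative, multiplied by $\sinh^2x$, is
\[
\frac{\sinh^2x-x^2}x-(\cosh x-1)\log\frac{1+e^x}2 .
\]
We have $\log\frac{1+e^x}2\le\frac x2+\frac{x^2}8\le\frac{2x}3+\frac{x^3}{40}$. The last
display is therefore at least
\[
\sum_{n\ge3}\frac{x^{2n-1}}{(2n)!}
\Big(2^{2n-1}-\frac23\,2n(2n-1)-\frac1{40}\,2n(2n-1)(2n-2)(2n-3)\Big),
\]
the terms in $x^3$ cancelling. The bracket equals $32-20-9$ for $n=3$ and
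$128-\frac{112}3-42$ for $n=4$. From there on, each step multiplies its first term by $4$
and the other two by at most $3$. All the brackets are thus positive.
\end{proof}

\begin{lem}\label{lem-small}
Proposition~\ref{prop-model} holds when $\eta\le1/10$ and $w\le L/2$.
\end{lem}

\begin{proof}
The uniform measure on $[L-2w,L]$ has mean $m+b(j)$. By \eqref{eq-test},
\[
\La_\eta^*(b(j))\le-\log(2w)+\gamma(L-w).
\]
Since $\gamma L=-2\log\eta$ and $j=\eta y$, it follows that
\[
\Phi(j)-\La_\eta^*(b(j))\ge\log(2w)+\gamma w+\eta^2y^2-1-2\log y .
\]
We have $y^2\ge N(y)$, so by Lemma~\ref{lem-aux} both $w$ and $\gamma w+\eta^2y^2$ are at
least $0.7+N(y)$. In the variable $t=y/(1+y)\in(0,1)$ we have $N=-2\log(1-t)-2t$, and the
right-hand side above is at least
\[
P(t)=\log\frac{2(0.7+N)}{t^2}-2t-0.3 .
\]
The function $(0.7+N)/t^2=0.7\,t^{-2}+\int_0^1\frac{2s\,ds}{1-st}$ is a mixture of
log-convex functions of $t$, so $P$ is convex. At $t=6/7$ we have $N=2\log7-12/7$ and
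$dN/dt=12$, which gives $P=0.044\ldots$ and $P'=-0.163\ldots$
The tangent line at this point shows that $P\ge0.044-0.164/7>0$ on $(0,1)$.
\end{proof}

\begin{lem}\label{lem-mod}
Proposition~\ref{prop-model} holds when $1/10\le\eta<1$ and $w\le L/2$.
\end{lem}

\begin{proof}
Consider both sides of the desired inequality as functions of $b=b(j)$. Their
derivatives are
\[
\theta=(\La_\eta^*)'(b)\qquad\text{and}\qquad
\Theta=\frac{\Phi'(j)}{b'(j)}=\frac{(1-j^2)(\eta+j)^2}{j^2}.
\]
By Lemma~\ref{lem-half} the inequality holds at $w=L/2$. So it suffices to prove that
$\theta\le\Theta$ whenever $w\le L/2$. Put $\xi=(\theta-\gamma)L/2$. By \eqref{eq-mean},
\begin{equation}\label{eq-xi}
\cL(\xi)=1-\frac{2w}L\ge0,\qquad b=\frac L2\big(\cL(x)+\cL(\xi)\big).
\end{equation}

\emph{A lower bound for $\Theta$.} We show that
\begin{equation}\label{eq-16}
\Theta\ge16\,b/L^2 .
\end{equation}
Chebyshev's integral inequality gives $b\le\frac{1-j^2}{(\eta+j)(\eta+1)}$, and so
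$\Theta\ge b\,(1+\eta)(\eta+j)^3/j^2$. The function $j\mapsto(\eta+j)^3/j^2$ decreases up
to $j=2\eta$, where it reaches its minimum $27\eta/4$. If $\eta\ge1/2$, we get
$\Theta\ge(1+\eta)^4b$, and $(1+\eta)^2L=2x/\tanh(x/2)\ge4$. If $1/10\le\eta\le1/2$, we get
\[
L^2\Theta\ge\frac{27}4\,\eta(1+\eta)L^2\,b
=\frac{27}{1+e^{-x}}\Big(\frac{x/2}{\sinh(x/2)}\Big)^2b .
\]
The factor in front of $b$ is log-concave in $x$. It equals $17.29\ldots$ at $x=\log2$
and $16.06\ldots$ at $x=\log10$. This proves \eqref{eq-16}.

\emph{The range $L/4\le w\le L/2$.} We have
$\cL(\log10)=0.585\ldots>\frac14\log10>\frac12$. By concavity, $\cL(s)\ge s/4$ on
$[0,\log10]$. This interval contains $x$, and it contains $\xi$ because
$\cL(\xi)\le1/2$. By \eqref{eq-xi}, $b\ge L(x+\xi)/8=L^2\theta/16$, so \eqref{eq-16}
gives $\theta\le\Theta$. For later use, note that at $w=L/4$,
\begin{equation}\label{eq-quarter}
\Theta\ge\frac8L\Big(\frac x4+\frac12\Big)=\gamma+\frac1w .
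\end{equation}

\emph{The range $w<L/4$.} Suppose that this range is not empty, and let $y_1$ be the
value of $y$ for which $w=L/4$. Since $\cL(\xi)\ge1-1/\xi$, \eqref{eq-xi} gives
$\theta\le\gamma+1/w$. Set
\[
R(y)=\Theta-\gamma=\frac{1+2y}{y^2}-\eta^2y(y+2).
\]
This function is decreasing, hence positive on $(0,y_1]$ by \eqref{eq-quarter}. It
remains to prove that $R\ge1/w$ there, that is, $E:=1/R-N\le w_0$. We know that
$E(0+)=0<w_0$, and that $E(y_1)\le w_0$ by \eqref{eq-quarter}. The derivative $E'$ has the
sign of
\[
S(y)=y\Big(-\frac{R'}{N'}-R^2\Big)
=1-\frac1y-\frac1{y^2}+\eta^2\big[(1+y)^3+2(1+2y)(y+2)\big]-\eta^4y^3(y+2)^2 .
\]
If $S$ is non-decreasing on $(0,y_1]$, then $E\le\max(E(0+),E(y_1))$ and we are done.
As $\eta\le1$,
\[
\eta^{-2}S'(y)\ge y^{-2}+2y^{-3}+3y^2+14y+13-\eta^2y^2(y+2)(5y+6).
\]
For $y\le1$ the right-hand side is at least $16+14y-9y^2-16y^3-5y^4\ge0$.
For $1\le y\le y_1$, the inequality $R>0$ bounds the subtracted term by
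$(1+2y)(5y+6)/y=10y+17+6/y$. Using also $y^{-2}\ge2/y-1$ and $y^{-3}\ge3/y-2$, we find
that the right-hand side is at least $3y^2+4y+2/y-9\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-model}]
Lemmas~\ref{lem-incr}, \ref{lem-half}, \ref{lem-small} and~\ref{lem-mod} cover all the
cases.
\end{proof}

\section{The best energy constant for the measure $\mu_\alpha$}\label{sec-alpha}

The constants of Theorem~\ref{thm-main} are optimal over the class of log-concave
measures. For the single measure $\mu_\alpha$ we now determine the optimal constant $B$
in \eqref{eq-ggm}. We make no attempt to optimize $A$.

\begin{thm}\label{thm-alpha}
Let $\alpha>1$, $1/\alpha+1/\beta=1$ and $B>0$. The following are equivalent.
\begin{enumerate}
\item There is $A<\infty$ such that \eqref{eq-ggm} holds for all locally Lipschitz
$f\ge0$ with $\int f^2d\mu_\alpha=1$.
\item Either $B>(2/\alpha)^\beta$, or $B=(2/\alpha)^\beta$ and $\alpha\le2$.
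\end{enumerate}
\end{thm}

\begin{cor}\label{cor-conc}
Let $1<\alpha<2$. There is $C_\alpha<\infty$ such that $\mu_\alpha$ satisfies
\eqref{eq-mlsi} with $H(\theta)=|\theta/\alpha|^\beta+C_\alpha\theta^2$. For all $n$, all
$1$-Lipschitz functions $G$ on Euclidean $\R^n$ and all $r>0$,
\[
\mu_\alpha^{\otimes n}\Big(G-\int G\,d\mu_\alpha^{\otimes n}\ge r\Big)
\le\exp\big(-r^\alpha+\alpha^2C_\alpha r^{2\alpha-2}\big).
\]
\end{cor}

The function $G(x)=x_1$ shows that the leading term $-r^\alpha$ is exact.

\begin{proof}[Proof of Corollary~\ref{cor-conc}]
The first claim follows from Theorem~\ref{thm-alpha} and the Poincar\'e inequality for
$\mu_\alpha$. For the second we may assume that $G$ is smooth and has mean zero.
Since $\beta\ge2$, we have $\sum_iH(t\partial_iG)\le H(t)$. Tensorization and Herbst's
argument \cite[Chapter~5]{Le} give, for $t>0$,
\[
\log\int e^{tG}d\mu_\alpha^{\otimes n}\le t\int_0^t\frac{H(s)}{s^2}\,ds
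=(\alpha-1)\Big(\frac t\alpha\Big)^\beta+C_\alpha t^2 .
\]
Apply Markov's inequality with $t=\alpha r^{\alpha-1}$.
\end{proof}

The sufficiency in Theorem~\ref{thm-alpha} comes from a defective inequality with the
exact constant.

\begin{lem}\label{lem-def}
Assume that $\lambda>1$, or that $\lambda=1$ and $\alpha\le2$. There is
$C\in[0,\infty)$ such that every locally Lipschitz $g\ge0$ in $L^\beta(\mu_\alpha)$
satisfies
\[
\Ent_{\mu_\alpha}(g^\beta)\le\lambda\Big(\frac\beta\alpha\Big)^\beta
\int|g'|^\beta d\mu_\alpha+C\int g^\beta d\mu_\alpha .
\]
\end{lem}

\begin{proof}
There is $c>0$ such that, for all real $X,Y$,
\begin{equation}\label{eq-conv}
\lambda|X+Y|^\beta\ge|X|^\beta+\beta\sgn(X)|X|^{\beta-1}Y+c|Y|^\beta .
\end{equation}
Indeed, by homogeneity and symmetry we may take $Y=1$. The left-hand side minus the first
two terms on the right is then continuous in $X$, and positive by strict convexity.
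It stays away from $0$ as $|X|\to\infty$, because $\lambda>1$ or $\beta\ge2$.

Replacing $g$ by $\min(g,n)$ and then multiplying by cutoff functions, we may assume that
$g$ has compact support. We normalize it by $\int g^\beta d\mu_\alpha=1$. Let
$k=g\,(e^{-|x|^\alpha}/Z_\alpha)^{1/\beta}$, so that $\int k^\beta dx=1$. We apply
\eqref{eq-conv} with $X=\sgn(x)|x|^{\alpha-1}k$ and $Y=\beta k'/\alpha$. Since
$\int x(k^\beta)'dx=-1$, we obtain, with $c'=c(\beta/\alpha)^\beta$,
\[
\lambda\Big(\frac\beta\alpha\Big)^\beta\int|g'|^\beta d\mu_\alpha
=\lambda\int|X+Y|^\beta dx
\ge\int|x|^\alpha k^\beta dx-\frac\beta\alpha+c'\|k'\|_{L^\beta(dx)}^\beta .
\]
On the other hand, H\"older's inequality gives
$\sup k^\beta\le\beta\int k^{\beta-1}|k'|\,dx\le\beta\|k'\|_{L^\beta(dx)}$. Hence
\begin{align*}
\Ent_{\mu_\alpha}(g^\beta)
&=\int|x|^\alpha k^\beta dx+\log Z_\alpha+\int k^\beta\log k^\beta\,dx\\
&\le\int|x|^\alpha k^\beta dx+\log\big(Z_\alpha\beta\|k'\|_{L^\beta(dx)}\big).
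\end{align*}
The lemma follows, since $\sup_{s>0}(\log s-c's^\beta)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-alpha}]
\emph{Sufficiency.} As in \cite{GGM05} we truncate at the level $2$, but we truncate
$f^{2/\beta}$ instead of $f$, so that nothing is lost in the energy. Let
$T(s)=(s^{2/\beta}-2^{2/\beta})_+^\beta$. There is $C'$ such that
\[
s^2\log s^2-s^2+1\le T(s)\log T(s)+C'(s-1)^2,\qquad s\ge0 .
\]
Indeed, near $s=1$ we have $T=0$ and the left-hand side is $O((s-1)^2)$, while at
infinity $s^2\log s^2-T\log T=O(s^{2-2/\beta}\log s)$. Moreover
$T(s)\le s^2\mathbf 1_{s\ge2}\le4(s-1)^2$. In particular $\int T(f)\,d\mu_\alpha\le1$, so
that $\int T(f)\log T(f)\,d\mu_\alpha\le\Ent_{\mu_\alpha}(T(f))$.

We apply Lemma~\ref{lem-def} to $g=(f^{2/\beta}-2^{2/\beta})_+$, with
$\lambda=B(\alpha/2)^\beta$. This gives
\[
\Ent_{\mu_\alpha}(f^2)\le B\int_{f\ge2}\Big|\frac{f'}f\Big|^\beta f^2d\mu_\alpha
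+(C'+4C)\int(f-1)^2d\mu_\alpha .
\]
Finally $\int(f-1)^2d\mu_\alpha=2(1-\int f\,d\mu_\alpha)\le2\Var_{\mu_\alpha}(f)$.

\emph{Necessity.} Let $\La$ be the log-Laplace transform of $\mu_\alpha$. By Laplace's
method, as $\theta\to\infty$,
\begin{equation}\label{eq-lap}
\delta(\theta):=\La(\theta)-(\alpha-1)(\theta/\alpha)^\beta
=\frac{\beta-2}2\log\theta+O(1).
\end{equation}
Take $f^2=e^{\theta x-\La(\theta)}$ in \eqref{eq-ggm}, with $\theta>0$ and $A\ge0$.
As $\Var_{\mu_\alpha}(f)\le1$, we get $\theta\La'-\La\le A+B(\theta/2)^\beta$, that is,
\[
\Big(\frac{\delta(\theta)+A}\theta\Big)'
\le\big(B2^{-\beta}-\alpha^{-\beta}\big)\theta^{\beta-2}.
\]
If $B<(2/\alpha)^\beta$, this forces $\delta(\theta)/\theta\to-\infty$, contrary to
\eqref{eq-lap}. If $B=(2/\alpha)^\beta$, then $(\delta+A)/\theta$ is non-increasing and
tends to $0$, so $\delta\ge-A$. By \eqref{eq-lap} this requires $\beta\ge2$, that is,
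$\alpha\le2$.
\end{proof}

\end{document}
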